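\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\cone}{cone}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\bT}{\mathbb T}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\Dfd}{\cD_{\mathrm{fd}}(A)}
\newcommand{\Dlf}{\cD_{\mathrm{lf}}(A)}

\begin{document}
\title[Objects, morphisms and thick subcategories for gentle algebras]
{Objects, morphisms and thick subcategories in the surface model of a graded gentle algebra}
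\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the geometric model of Opper, Plamondon and Schroll to graded gentle algebras which need be neither finite-dimensional nor homologically smooth, and to all dg modules with degreewise finite-dimensional cohomology. Such a module is uniquely a direct sum of objects given by possibly infinite curves, and morphisms are given by intersections, for local systems of any rank. For objects with finite-dimensional total cohomology we then determine everything that can be built from a given set of curves by shifts, mapping cones and direct summands. This yields a classification of all thick subcategories in terms of subsurfaces. In particular, it classifies the thick subcategories of the bounded derived category of every finite-dimensional gentle algebra.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

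Gentle algebras are among the few algebras whose derived categories can be described explicitly. For a finite-dimensional gentle algebra, the indecomposable bounded complexes were found in \cite{BM}, the morphisms between them in \cite{ALP}, and the cones of basis morphisms in \cite{CPS}. Haiden, Katzarkov and Kontsevich \cite{HKK} related homologically smooth graded gentle algebras to Fukaya categories of surfaces and classified their perfect objects by curves.

Opper, Plamondon and Schroll \cite{OPS} gave a surface model for every finite-dimensional graded gentle algebra $A$. Together with \cite{BGO}, it describes the category $\Dfd$ of dg modules with finite-dimensional total cohomology. Indecomposable objects are arcs, or closed curves with a local system. For local systems of rank one, intersections index a standard basis of morphisms, and the cone of a basis element is found by resolving the intersection.

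In this paper we strengthen the model in three ways. The field is arbitrary, and $A$ may be infinite-dimensional and non-smooth at the same time.

First, we classify the objects of the larger category $\Dlf$ of dg modules whose cohomology is finite-dimensional in each degree. Each is uniquely a direct sum of objects attached to graded curves, which may now be infinite and aperiodic (Theorem~\ref{thm:objects}). Second, we compute the morphism spaces between these objects for all local systems (Theorem~\ref{thm:hom}).

Third, we pass from the cone of one basis morphism to iterated cones of arbitrary morphisms. Our main result, Theorem~\ref{thm:generation}, decides when an indecomposable object $Y$ of $\Dfd$ lies in the thick subcategory generated by a set $\cX$ of indecomposable objects. Draw the curves of $\cX$ as geodesics. If $Y$ is an arc, it is generated exactly when it is homotopic to a path in their union. If $Y$ is a closed curve, it is generated exactly when it is homotopic to a loop in their union and crosses one of them, or when a shift of $Y$ shares a tube with a member of $\cX$. We deduce a bijection between the thick subcategories of $\Dfd$ and systems of disjoint subsurfaces and labelled simple closed curves (Theorem~\ref{thm:thick}).

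The proof of Theorem~\ref{thm:generation} does not compute the cone of a general morphism. We attach to any cohomological functor a closed family of ``leaves'' in the universal cover, and show that the leaves control the curves on which the functor vanishes. We then apply this to representable functors on a Verdier quotient.

Section~\ref{sec:surface} introduces the surface and its curves. Sections~\ref{sec:objects} and~\ref{sec:hom} treat objects and morphisms. The generation theorem is proved in Section~\ref{sec:cones}, and thick subcategories are classified in Section~\ref{sec:thick}. Two standard facts on twisted complexes are proved in the appendix.

\subsection*{Comparison with earlier work}
Broomhead \cite{Br} classified the thick subcategories of discrete derived categories. The closest result to ours is due to Page \cite{Pa}, for ungraded, finite-dimensional, homologically smooth gentle algebras over an algebraically closed field. He classifies, by equivalence classes of arc collections, the finitely generated Ext-connected thick subcategories which contain a string object. Those generated by band objects are not classified there. Theorems~\ref{thm:generation} and~\ref{thm:thick} include this case and need none of these hypotheses.

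For ungraded algebras, unbounded homotopy categories of projectives were described by Burban and Drozd \cite{BD} and by Bennett-Tennenhaus \cite{BT}, who also allows complete gentle algebras. Our proofs of Theorems~\ref{thm:objects} and~\ref{thm:hom} use established ideas. The reduction to glued filtrations follows the nets of \cite{HKK} and the matrix problems of \cite{BM,BD}, and the resulting problem is solved by a theorem of Crawley-Boevey \cite{CB}. We do not rely on the classifications in \cite{OPS,BGO,HKK}.

\section*{Conventions}
We fix a field $k$ and a finite connected quiver $Q$ with $\bZ$-graded arrows. Paths are composed from left to right and modules are right modules. The algebra $A=kQ/I$ is \emph{gentle} in the following sense. At most two arrows start, and at most two end, at each vertex. The ideal $I$ is generated by paths of length two. For each arrow $a$ there is at most one path $ab$ of length two in $I$ and at most one outside $I$, and likewise for paths $ba$. We do not require $\dim A<\infty$. We write $\Hom^*(X,Y)=\bigoplus_n\Hom(X,Y[n])$.

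\section{Surfaces and trees for gentle algebras}\label{sec:surface}

\subsection{The marked surface}
An \emph{antipath} is a possibly trivial path $p=a_1\cdots a_r$ with all $a_ia_{i+1}\in I$. Put $\|p\|=\sum_i(1-|a_i|)$. The arrows of $Q$ are partitioned into maximal finite antipaths and cycles with full relations. After adding trivial paths we get a family of \emph{threads} which visits each vertex exactly twice. Each visit is called a \emph{half-edge}.

For each thread take an oriented polygon whose sides are alternately boundary segments and the half-edges of the thread, in order. If the thread is finite, put a marked point on the segment between its last and first half-edges. If it is a cycle, remove an interior point; this \emph{puncture} also counts as a marked point. Gluing the two half-edges at each vertex of $Q$ gives an oriented surface $S$. Its fundamental group $G$ is free.

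For finite-dimensional $A$ this is the surface of \cite{OPS}, with unmarked boundary components viewed as punctures. We cut along the ribbon graph instead of the lamination, which displaces the marked points along the boundary. A curve will therefore record the cohomology of an object rather than a projective resolution.

\subsection{The universal cover}
Let $\bT$ be the tree dual to the polygons in the universal cover of $S$. Each lifted polygon has one marked point, at infinity in the case of a puncture. We identify the vertex set $\widetilde M$ of $\bT$ with the set of these points. The edges at a vertex $v$ form a linearly ordered set $J_v$, finite or isomorphic to $\bZ$. The group $G$ preserves these orders and acts freely on edges. Two edges $e<e'$ at $v$ determine an antipath $p(e,e')$, and $G$-orbits of such pairs correspond bijectively to non-trivial antipaths.

Let $\partial$ be the union of $\widetilde M$ and the set of ends of $\bT$. The \emph{direction} of $\xi\in\partial$ at $v$ is the first edge from $v$ towards $\xi$ if $\xi\ne v$. If $\xi=v$, it is a symbol $\infty$, which we place above all of $J_v$. Three distinct points of $\partial$ have distinct directions at their median vertex. We call the triple positive if these directions are cyclically increasing. This is the usual cyclic order of a planar tree, and it is $G$-invariant.

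Each edge cuts $\partial$ into two intervals. Those which contain an end $\xi$ are the \emph{neighbourhoods} of $\xi$; their intersection is $\{\xi\}$. The only neighbourhood of a vertex $v$ is, by convention, $\{v\}$.

\subsection{Graded curves}
A \emph{line} is an unordered pair of distinct points of $\partial$, identified with the geodesic of $\bT$ joining them. Two lines \emph{cross} if their four endpoints are distinct and alternate. They \emph{meet} if they cross or share an endpoint.

The stabiliser $G_\ell$ of a line acts on it by translations, so it is trivial or infinite cyclic. In the second case $\ell$ is an \emph{axis}. If $g$ generates $G_\ell$, we name its ends $\ell^\pm$ so that for $\xi\ne\ell^\mp$ the points $g^m\xi$ enter every neighbourhood of $\ell^\pm$ as $m\to\pm\infty$. Two axes with a common end coincide: suitable powers of their generators agree on an edge, and hence are equal.

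The $G$-orbits of finite lines are the homotopy classes of \emph{arcs} between marked points of $S$. The $G$-orbits of axes are the primitive \emph{closed curves} which are homotopic neither to a point nor to a puncture.

\begin{definition}
A \emph{grading} on a line is an integer function $\mu$ on its edges such that $\mu(e')=\mu(e)+1-\|p(e,e')\|$ for consecutive edges $e<e'$. A \emph{graded curve} is a $G$-orbit of graded lines. It is a \emph{band} if the stabiliser $\Gamma$ of the graded line is non-trivial. It is \emph{locally finite} if, for all $x\in Q_0$ and $n\in\bZ$, the edges of the line which lie over $x$ and have degree $n$ form finitely many $\Gamma$-orbits. A \emph{local system} on it is a finite-dimensional indecomposable $k\Gamma$-module.
\end{definition}

Every line has a grading, unique up to a constant. Hence $\Gamma=G_\ell$ for a band, and we then call the closed curve \emph{gradable}. If the curve is not a band, its only local system is $k$.

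\section{Indecomposable objects in the derived category}\label{sec:objects}

\subsection{Twisted complexes}
For families $V=(V_x)$, $V'=(V'_x)$ of graded vector spaces indexed by $Q_0$, put
\[
\Hom_\cC^n(V,V')=\prod_{p\text{ antipath}}\Hom_k^{\,n-\|p\|}(V_{s(p)},V'_{t(p)}),
\qquad (gf)_p=\sum_{p=p'p''}g_{p''}f_{p'}.
\]
The components at trivial paths form the \emph{constant term} of a morphism. By the geometric series, a morphism with invertible constant term is invertible. A \emph{twisted complex} is a pair $(V,d)$ with $d$ of degree one and $d^2=0$. It is \emph{minimal} if $d$ has constant term zero. With the differential $f\mapsto d'f-(-1)^{|f|}fd$ and the usual shifts and cones, twisted complexes form a pretriangulated dg category $\cC$ with direct sums. The following form of Koszul duality is proved in the appendix.

\begin{proposition}\label{prop:koszul}
There is a triangle equivalence $\cD(A)\simeq H^0\cC$. It sends a dg module $N$ to an object isomorphic to a minimal twisted complex with $V_x=H^*(N)e_x$.
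\end{proposition}

A subgroup $G'\subseteq G$ defines a covering quiver, whose vertices are the $G'$-orbits of edges of $\bT$. Let $\cD_{G'}$ be its homotopy category of finite-dimensional twisted complexes. Thus $\cD_G\simeq\Dfd$. Summing over fibres gives an exact functor $\pi\colon\cD_{G'}\to\cD_G$. The arguments on twisted complexes in this section and the next do not use that $Q$ is finite. They therefore apply to $\cD_{G'}$, with $G'$ in place of $G$.

Given a graded line, take a basis vector $b_e$ of degree $\mu(e)$ for each of its edges, placed at the vertex of $Q$ below $e$. For consecutive edges $e<e'$, let $d$ have the component $b_e\mapsto(-1)^{\mu(e)}b_{e'}$ at $p(e,e')$. Successive components lie in different polygons, so $d^2=0$. The stabiliser $\Gamma$ acts freely on the basis. Tensoring over $k\Gamma$ with a local system $W$ gives a minimal twisted complex $X(\gamma,W)$, where $\gamma$ denotes the graded curve. Shifting this object adds a constant to $\mu$.

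\subsection{Main result on objects}

\begin{theorem}\label{thm:objects}
The objects $X(\gamma,W)$, for locally finite graded curves $\gamma$ and isomorphism classes of local systems $W$, are indecomposable and pairwise non-isomorphic. Every object of $\Dlf$ is a direct sum of such objects, uniquely up to isomorphism and reordering. The indecomposable objects of $\Dfd$ are those given by arcs and bands, and their endomorphism rings are local.
\end{theorem}

\begin{example}
For $A=k[x]$ with $|x|=1$, the tree is a single line. Up to shift, the arcs give $k[x]/(x^n)$, the two kinds of rays give $k[x]$ and $k[x^{\pm1}]/k[x]$, and the whole tree gives $k[x^{\pm1}]$.
\end{example}

We first study a single polygon. For a thread $f$, define $\cC_f$ like $\cC$, but with one space for each half-edge of $f$ and using only the paths along $f$. A minimal twisted complex amounts to spaces $V_x$ together with a minimal differential in each $\cC_f$. A morphism between minimal twisted complexes amounts to a morphism in each $\cC_f$, such that the constant terms agree on the two half-edges at each vertex of $Q$. Its differential is computed separately in each $\cC_f$.

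A \emph{chord} at $v\in\widetilde M$ is a pair $i<j$ in $J_v\cup\{\infty\}$. A line through $v$ determines a chord, and gradings on chords are defined as for lines. A graded chord gives a twisted complex $E_{ij}$ in the lifted polygon. It has basis $b_i,b_j$, where $b_\infty$ is omitted, and the differential given above. For $s\in J_v$, let $<_s$ be the linear order obtained by removing $s$ from the cyclic order:
\[
s+1<_s s+2<_s\cdots<_s\infty<_s\cdots<_s s-2<_s s-1 .
\]

\begin{lemma}\label{lem:local}
The cohomology of $\Hom(E_{ij},E_{i'j'})$ is one-dimensional if exactly one of $i',j'$ lies in $[i,j)$, and zero otherwise. If the chords are $\{s,u\}$ and $\{s,u'\}$ with $s\ne\infty$, the condition means $u\le_s u'$. In that case the constant term at $s$ identifies the cohomology with $k$.
\end{lemma}

\begin{proof}
A basis of the complex consists of the maps $[r,r']\colon b_r\mapsto b_{r'}$ with $r\in\{i,j\}$, $r'\in\{i',j'\}$ and $r\le r'<\infty$. The differential sends $[j,i']$ to $\pm[i,i']\pm[j,j']$, and sends $[i,i']$ and $[j,j']$ to $\pm[i,j']$. Undefined terms are read as zero. If $i\le i'<j\le j'$, the cohomology is spanned by $[i,i']\pm[j,j']$. If $i'<i\le j'<j$, it is spanned by $[i,j']$. In all other cases the complex is exact. The last two assertions can be read off from these generators.
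\end{proof}

Each $G$-orbit $c$ of graded chords gives an object $E_c$ of some $\cC_f$.

\begin{lemma}\label{lem:chords}
A degreewise finite-dimensional minimal object $V$ of $\cC_f$ is isomorphic to a direct sum of objects $E_c$.
\end{lemma}

\begin{proof}
Write morphisms as series $\sum\varphi_mt^m$, where $\varphi_m$ moves $m$ steps along $f$. Suppose $d=t^r\delta$, which holds at the start with $r=1$. Then $\delta^2=0$. Lemma~\ref{lem:gauss} gives a decomposition $C_r\oplus B_r\oplus N_r$ and a base change $g_r$. After this base change, $d$ is the direct sum of $t^r$ times an isomorphism $C_r\to B_r$, and a differential on $N_r$ divisible by $t^{r+1}$. The first summand is a sum of chords. We repeat the procedure on $N_r$.

The components of $g_r-1$ start in $B_r$ or end in $C_r$. Each space $V_h^n$ is finite-dimensional, so it meets $B_r\oplus C_r$ trivially for large $r$. A component of $g_1\cdots g_r$ of order $m$ starting at $V_h^n$ passes through only $m+1$ such spaces, and is therefore eventually independent of $r$. The limit identifies $V$ with the sum of the chords already found and $\bigcap_rN_r$. The latter has zero differential, so it is a sum of chords with $j=\infty$.
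\end{proof}

We use the following results of \cite[Theorems 1.1, 1.2 and 1.4]{CB}. Let $\Lambda$ be a string algebra, whose quiver may be infinite. A $\Lambda$-module which is finite-dimensional at each vertex is a direct sum of string modules, given by possibly infinite non-periodic words, and finite-dimensional band modules. These are indecomposable and the decomposition is unique. The only isomorphisms among them come from shifting or inverting words and from isomorphisms of the band data.

\begin{proof}[Proof of Theorem~\ref{thm:objects}]
Let $V$ be a degreewise finite-dimensional minimal twisted complex. By Lemma~\ref{lem:chords}, choose for each thread a decomposition $\bigoplus_cM_c\otimes E_c$. A graded chord has one or two \emph{feet}, namely its endpoints other than $\infty$. Each foot $\varepsilon$ of a chord $c(\varepsilon)$ is located at a pair $(h,n)$ consisting of a half-edge and a degree. The feet at $(h,n)$ are linearly ordered by applying $<_s$ to the opposite endpoints.

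Fix a set $\Omega$ of orbits of graded chords which contains those occurring in $V$ and has finitely many feet at each $(h,n)$. One such set can serve for any finite number of objects. Define a quiver whose vertices are the pairs $(x,n)\in Q_0\times\bZ$, the chords in $\Omega$, and their feet. If $h$ lies over $x$ and $\varepsilon_1>\dots>\varepsilon_m$ are the feet at $(h,n)$, draw arrows
\[
\varepsilon_1\to\cdots\to\varepsilon_m\to(x,n),\qquad \varepsilon_i\to c(\varepsilon_i).
\]
Declare the paths $\varepsilon_{i-1}\to\varepsilon_i\to c(\varepsilon_i)$ to be zero. This defines a string algebra $\Lambda$.

Let $\Phi(V)$ be the $\Lambda$-module with $V_x^n$ at $(x,n)$, with $M_c$ at $c$, and with $\bigoplus_{j\le i}M_{c(\varepsilon_j)}\subseteq V_x^n$ at $\varepsilon_i$. The maps are inclusions and projections. A homomorphism $\Phi(V)\to\Phi(V')$ is a family of graded maps $V_x\to V'_x$ which is block triangular at each half-edge, and whose diagonal blocks at the two feet of a chord agree. Now $\Hom(E_c,E_{c'})$ is a product of complexes as in Lemma~\ref{lem:local}, one for each relative position of lifts. So these families are exactly the constant terms of closed morphisms $V\to V'$ of degree zero. Null-homotopic morphisms have constant term zero. Hence $\Phi$ is a full functor on the homotopy category of such objects, and it reflects isomorphisms.

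The module $Y=\Phi(V)$ has the following properties, where $Y_{\varepsilon_0}=0$: the sequences
\[
0\to Y_{\varepsilon_{i-1}}\to Y_{\varepsilon_i}\to Y_{c(\varepsilon_i)}\to0
\]
are exact, and the maps $Y_{\varepsilon_m}\to Y_{(x,n)}$ are bijective. They pass to direct summands. Consider a string or band module with these properties. From a vertex $(x,n)$, its word must continue into both chains of feet. It runs back along a chain to some $\varepsilon$ and then must turn to $c(\varepsilon)$. If this chord has one foot, the word stops. Otherwise it passes to the second foot and runs to the end of that chain.

Such words are precisely the graded curves with chords in $\Omega$, and the periodic ones are the bands. The corresponding modules are the $\Phi(X(\gamma,W))$. By \cite{CB}, $\Phi(V)\cong\Phi(\bigoplus_iX(\gamma_i,W_i))$ for some locally finite $\gamma_i$, and this isomorphism lifts to $V$. Indecomposability and the uniqueness statements follow by applying $\Phi$.

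Finally, $X(\gamma,W)$ is finite-dimensional exactly for arcs and bands. Its image under $\Phi$ is then a finite-dimensional indecomposable module. As $\Phi$ reflects isomorphisms, the endomorphism ring of $X(\gamma,W)$ is local.
\end{proof}

\section{Homomorphisms in the derived category}\label{sec:hom}

\subsection{Statement of the theorem}
For lines $\ell=\{\xi,\eta\}$ and $\ell'$, write $\ell\to\ell'$ if exactly one endpoint of $\ell'$ lies in the half-open cyclic interval $[\xi,\eta)$. This is symmetric in $\xi$ and $\eta$. It holds if the lines cross or coincide, and it fails if they do not meet. If they share exactly one endpoint, it holds in exactly one direction. It is our version of an oriented intersection.

\begin{theorem}\label{thm:hom}
Let $\gamma,\gamma'$ be locally finite graded curves. The complex of morphisms from $X(\gamma,W)$ to $X(\gamma',W')$ is a product of complexes, indexed by the $G$-orbits of pairs $(\ell,\ell')$ of graded lines lifting $\gamma,\gamma'$. Up to shift, the cohomology of the factor at $(\ell,\ell')$ is
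\begin{enumerate}
\item $\Ext^*_{kG_\ell}(W,W')$, if $\ell$ and $\ell'$ are bands on the same axis;
\item $\Hom_k(W,W')$, in all other cases with $\ell\to\ell'$;
\item zero otherwise.
\end{enumerate}
\end{theorem}

\subsection{Proof of the theorem}
A matrix entry of a morphism is indexed by a $G$-orbit of quadruples $(\ell,\ell',e,e')$. Here $e,e'$ are edges of $\ell,\ell'$, and either $e=e'$ or $e<e'$ at a common vertex. The differential changes only $e$ and $e'$, which gives the product decomposition.

Outside case (1) the pair $(\ell,\ell')$ has trivial stabiliser. Its factor is then $C\otimes\Hom_k(W,W')$, where $C$ is the morphism complex in the universal cover. Matching constant terms gives an exact sequence of complexes
\begin{equation}\label{eq:mv}
0\to C\to\prod_vC_v\to\prod_ek\to0 .
\end{equation}
Here $v$ and $e$ run over the common vertices and edges of $\ell$ and $\ell'$, and $C_v$ is the complex of Lemma~\ref{lem:local} for their chords at $v$. If there is no common vertex, then $C=0$ and the lines do not meet. If there is exactly one, the claim is Lemma~\ref{lem:local}.

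Suppose there is a common edge, and shift so that the gradings agree on it. Write $\ell=\{\xi,\eta\}$ and $\ell'=\{\xi',\eta'\}$, with $\xi,\xi'$ on the same side of this edge. Call this side \emph{good} if $\xi'\in[\xi,\eta)$, and call the other side good if $\eta'\in[\eta,\xi)$. Then $\ell\to\ell'$ holds exactly when both sides are good or neither is.

A side on which the overlap is infinite is good. By Lemma~\ref{lem:local}, $H^*(C_v)=0$ if $v$ is the last common vertex on a side which is not good, and $H^*(C_v)=k$ for all other $v$. On cohomology, the last map in \eqref{eq:mv} takes differences of adjacent entries. It is surjective with one-dimensional kernel if both sides are good. It is bijective if exactly one is good. It is injective with one-dimensional cokernel if neither is. This proves (2) and (3).

In case (1), use the same sequence with $v$ and $e$ taken modulo $G_\ell$. On cohomology its last map is the cellular cochain complex of the circle $\ell/G_\ell$ with coefficients in $\Hom_k(W,W')$. This computes $\Ext^*_{kG_\ell}(W,W')$. \qed

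\section{Iterated mapping cones}\label{sec:cones}

\subsection{Statement of the theorem}
Let $\cX$ be any set of indecomposable objects of $\Dfd$, and let $L$ be the set of all lines lifting their curves. A \emph{component} of $L$ is a class of the equivalence relation generated by meeting.

\begin{theorem}\label{thm:generation}
Let $Y=X(\gamma,W)$ be an indecomposable object of $\Dfd$, and let $\ell$ lift $\gamma$. Then $Y\in\thick(\cX)$ if and only if one of the following holds.
\begin{enumerate}
\item[(a)] $\gamma$ is an arc, and there is a component $K$ such that each endpoint of $\ell$ is an endpoint of a line in $K$.
\item[(b)] $\gamma$ is a band, and there is a component $K$ which is preserved by $G_\ell$ and contains a line crossing $\ell$.
\item[(c)] $\gamma$ is a band, and $\cX$ contains an object on the same closed curve whose local system has the same simple composition factor as $W$.
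\end{enumerate}
\end{theorem}

\subsection{The leaves of a cohomological functor}
Fix a $k$-linear contravariant cohomological functor $F$ from $\Dfd$ to vector spaces of any dimension. Put $F^*(X)=\bigoplus_nF(X[n])$. Let $\widetilde F=F\pi$ be its pullback to the category $\cD_1$ of the universal cover. For vertices $a\ne b$, let $X_{ab}\in\cD_1$ be the object on the line $\{a,b\}$, with any grading.

A \emph{wall} of a set of vertices is a partition of it into two non-empty cyclic intervals. Let $P$ be a finite subtree of $\bT$. The objects supported on its edges form a triangulated subcategory $\cD_P$ of $\cD_1$. Its indecomposable objects are the shifts of the $X_{ab}$ with $a,b\in P$. To $\Hom(-,X_{cd})$ we attach the wall $\{(c,d],(d,c]\}$ of $P$. Theorem~\ref{thm:hom} then reads
\begin{equation}\label{eq:wall}
\dim\Hom^*(X_{ab},X_{cd})=
\begin{cases}1&\text{if this wall separates $a$ from $b$,}\\0&\text{otherwise.}\end{cases}
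\end{equation}

\begin{lemma}\label{lem:leaves}
There is a set of walls of $\widetilde M$, called the \emph{leaves} of $F$, with the following properties.
\begin{enumerate}
\item For each finite subtree $P$, the restriction of $\widetilde F$ to $\cD_P$ is a direct sum of indecomposable representable functors. Their walls are exactly the non-trivial restrictions of leaves to $P$.
\item For vertices $a\neq b$, the leaves separating $a$ from $b$ form a compact set. Here a leaf is identified with its part containing $a$, viewed in $\{0,1\}^{\widetilde M}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every cohomological functor $E$ on $\cD_P$ is a sum of representable functors. This is a known property of locally finite triangulated categories \cite{Kr}, and we recall the argument. There are finitely many $X_{ab}$ and $\Hom^*(X_{ab},X_{ab})=k$, so the radical of $\cD_P$ is nilpotent. Hence $E$ has a projective cover $\psi\colon\bigoplus_i\Hom(-,X_i)\to E$, whose kernel consists of radical maps. Let $f\colon Z\to X$ lie in the kernel, with $X$ a finite subsum, and form a triangle $Z\to X\xrightarrow{u}C\to Z[1]$. The element $\psi(1_X)$ comes from $E(C)$. So it equals $\psi(vu)$ for a map $v$ from $C$ to a larger finite subsum. Then $vu$ differs from the inclusion by a radical map. Thus $u$ is a split monomorphism and $f=0$.

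Let $\mathcal W_P$ be the set of walls of the summands of $\widetilde F|_{\cD_P}$. It is well defined by uniqueness of projective covers. Let $P\subseteq P'$, and restrict to $\cD_P$ a representable functor on $\cD_{P'}$ with wall $w$. The result is again a sum of representable functors. Every wall of $P$ separates exactly two of the pairs formed by a vertex and its cyclic successor, and is determined by them. By \eqref{eq:wall}, the restriction is therefore zero if $w|_P$ is trivial, and otherwise has a single summand, with wall $w|_P$. So $\mathcal W_P$ consists exactly of the non-trivial restrictions of members of $\mathcal W_{P'}$.

Call a wall of $\widetilde M$ a leaf if its restriction to every $P$ is trivial or lies in $\mathcal W_P$. By exhausting $\bT$ with a sequence of finite subtrees, we can extend each member of $\mathcal W_P$ to a leaf. This proves (1). The set in (2) is defined by conditions which each involve finitely many vertices, so it is closed in $\{0,1\}^{\widetilde M}$.
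\end{proof}

A point of $\partial$ \emph{lies in} a part $U$ of a wall of $\widetilde M$ if it has a neighbourhood whose vertices all belong to $U$. The wall \emph{touches} the point if it lies in neither part; this can happen only for ends. The wall \emph{cuts} a line if the two endpoints lie in different parts.

\subsection{Bands as cones of arcs}
Leaves detect arcs by \eqref{eq:wall}. To detect bands we present them in terms of arcs. The second case of the next proof adapts the device of \cite[Lemma A.1]{OPS}.

\begin{lemma}\label{lem:ladder}
Let $X=X(\gamma,W)$ be a band object whose axis $\ell$ is crossed by some line. Then there are
\begin{itemize}
\item a generator $g$ of $G_\ell$ and vertices $z_i$ $(i\in\bZ)$ with $z_{i+2}=gz_i$, such that $\{z_0,z_1\}$ crosses $\ell$;
\item objects $R_i\in\cD_1$ on the lines $\{z_i,z_{i+1}\}$, with $R_{i+2}=gR_i$;
\item morphisms $\alpha\colon R_1\to R_0$ and $\beta\colon R_1\to R_2$, whose cones are objects on $\{z_0,z_2\}$ and $\{z_1,z_3\}$;
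\end{itemize}
such that, for some $\varphi\in\mathrm{GL}(W)$,
\[
X\cong\cone\big(\pi\alpha\otimes1+\pi\beta\otimes\varphi\colon\ \pi R_1\otimes W\to\pi R_0\otimes W\big).
\]
\end{lemma}

\begin{proof}
Number the vertices $v_i$ of $\ell$ so that $gv_i=v_{i+n}$ with $n>0$, and let $e_i$ join $v_i$ to $v_{i+1}$. Call $v_i$ ascending if $e_{i-1}<e_i$, and descending otherwise. Vertices of the two kinds lie on opposite sides of $\ell$ in $\partial$.

Suppose both kinds occur. We may assume that $v_0$ is ascending and $v_1$ descending. Put $z_0=v_0$ and $z_1=v_1$. Let $R_0=X_{v_0v_1}$ and $R_1=X_{v_1v_n}[-1]$, with the gradings induced from $\ell$. Let $\alpha$ and $\beta$ be the components $e_1\to e_0$ and $e_{n-1}\to e_n$ of the differential. All assertions then follow from the definition of $X$, with $\varphi$ the monodromy or its inverse.

Otherwise, after inverting $g$ if necessary, all $v_i$ are ascending. By hypothesis some point of $\partial$ lies on the other side of $\ell$. Hence, after renumbering, there is an edge $e$ at $v_0$ with $e_{-1}<e<e_0$. Put $z_0=v_0$, and let $z_1$ be the other vertex of $e$. Let $R_1=X_{z_1v_n}[-1]$, where the line has edges $e,e_0,\dots,e_{n-1}$ and its grading extends that of $\ell$. No component of its differential ends at $e$. So the projection $\alpha$ onto $R_0=kb_e$ is closed. Let $\beta$ have the single component $p(e_{n-1},ge)$. It is closed, and it has degree zero because
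\[
p(e_{n-1},ge)\,p(ge,e_n)=p(e_{n-1},e_n).
\]
Its cone is an object on $\{z_1,z_3\}$. The cone of $\alpha$ and the displayed cone each contain an identity component between two copies of $e$, which we remove by Lemma~\ref{lem:gauss}. The first becomes $X_{v_0v_n}$. In the second there appears the component $-p(e_{n-1},e_n)\otimes\varphi$, which gives $X$ for a suitable $\varphi$.
\end{proof}

Keep this notation. For a wall $w$ of $\widetilde M$, let $\rho(w)$ be the set of $i\in\bZ$ such that $w$ separates $z_i$ from $z_{i+1}$.

\begin{lemma}\label{lem:rungs}
\begin{enumerate}
\item The set $\rho(w)$ is an interval, possibly empty. It is finite if and only if $w$ touches neither end of $\ell$. In that case $w$ cuts $\ell$ if and only if $|\rho(w)|$ is odd.
\item If $w$ touches an end of $\ell$ and the line $\kappa$ crosses $\ell$, then $w$ cuts $g^m\kappa$ for some $m$.
\end{enumerate}
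\end{lemma}

\begin{proof}
Since $g$ preserves the cyclic order, we have, up to reversal, the cyclic arrangement
\[
\ell^-,\ \dots,z_{-2},z_0,z_2,\dots,\ \ell^+,\ \dots,z_3,z_1,z_{-1},\dots
\]
Suppose $z_i,z_{i+1}$ belong to the same part $U$. Then one of the two closed intervals they bound has all its vertices in $U$. So $\rho(w)$ does not have elements on both sides of $i$, and it is an interval. If $\rho(w)$ is bounded above, this applies to all large $i$. The intervals containing $\ell^-$ exhaust $\partial\setminus\{\ell^+\}$, so eventually it is the interval containing $\ell^+$ whose vertices are in $U$. Thus $\ell^+$ lies in $U$. Conversely, if $\ell^+$ lies in $U$ then so does $z_i$ for large $i$. The same holds for $\ell^-$, and (1) follows.

For (2), suppose $w$ touches $\ell^+$. By (1), the $z_i$ alternate between the two parts for large $i$. All vertices between $z_i$ and $z_{i+2}$ then belong to the part of $z_i$. Hence all points strictly between $z_i$ and $\ell^+$ lie in that part. The endpoints of $g^m\kappa$ approach $\ell^+$ from opposite sides, so they lie in different parts for large $m$. The case of $\ell^-$ is symmetric.
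\end{proof}

\begin{proposition}\label{prop:vanishing}
Let $X\in\Dfd$ be indecomposable and let $\ell$ lift its curve.
\begin{enumerate}
\item If $\ell$ is finite, then $F^*(X)=0$ if and only if no leaf cuts $\ell$.
\item Let $\ell$ be an axis which is crossed by some line. If a leaf cuts $\ell$, then $F^*(X)\ne0$. If no leaf cuts $\ell$ or touches one of its ends, then $F^*(X)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) follows from Lemma~\ref{lem:leaves} and \eqref{eq:wall}. For (2), put $Z_i=\widetilde F^*(R_i)$. The translates of $\alpha$ and $\beta$ give a zigzag of vector spaces
\[
\cdots\to Z_{-1}\leftarrow Z_0\to Z_1\leftarrow Z_2\to\cdots
\]
Let $\Theta\colon\bigoplus_{i\text{ even}}Z_i\to\bigoplus_{i\text{ odd}}Z_i$ be the sum of its maps. The zigzag is periodic. So if $a,b\colon Z_0\to Z_1$ are induced by $\pi\alpha,\pi\beta$, we may write
\[
\Theta=a+Tb\colon\ Z_0[T^{\pm1}]\to Z_1[T^{\pm1}].
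\]
By Lemma~\ref{lem:ladder}, $F^*(X)=0$ if and only if
\[
\Theta_W=a\otimes1+b\otimes\varphi^*\colon\ Z_0\otimes W^*\to Z_1\otimes W^*
\]
is bijective. Note that $\Theta_W=\Theta\otimes_{k[T^{\pm1}]}W^*$, with $T$ acting by $\varphi^*$.

Apply Lemma~\ref{lem:leaves} to a subtree containing $z_{-N},\dots,z_{N+1}$. It decomposes the part of the zigzag in the window $[-N,N]$. A summand belonging to a leaf $w$ is one-dimensional on $\rho(w)\cap[-N,N]$ and zero elsewhere. Its maps between non-zero terms are isomorphisms. Indeed, if $i,i+1\in\rho(w)$, then $w$ does not separate $z_i$ from $z_{i+2}$, so the summand vanishes on the relevant cone. Every leaf with $\rho(w)\cap[-N,N]\neq\emptyset$ contributes a summand. A summand supported strictly inside the window is also a summand of the whole zigzag.

Suppose a leaf cuts $\ell$. By Lemma~\ref{lem:rungs}, the zigzag has a summand of this kind of odd length. If its extreme terms have even index, then $\Theta$ has a non-zero kernel element $\zeta$. The source and target of $\Theta$ are free over the principal ideal domain $k[T^{\pm1}]$. After dividing $\zeta$ by the greatest common divisor of its coordinates, we may assume it spans a direct summand. Then $\zeta\otimes W^*$ is a non-zero subspace of $\ker\Theta_W$.

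If the extreme terms have odd index, there is a non-zero functional, supported on finitely many odd $Z_i$, which vanishes on the image of $\Theta$. It gives a non-zero kernel element of $a^*+Tb^*\colon Z_1^*[T^{\pm1}]\to Z_0^*[T^{\pm1}]$. By the same argument the transpose of $\Theta_W$ is not injective. In both cases $F^*(X)\ne0$.

Now suppose no leaf cuts $\ell$ or touches its ends. Then every $\rho(w)$ is finite of even length. Fix $i$. The sets of leaves $w$ with $i,N\in\rho(w)$ are compact, decrease as $N\ge i$ grows, and have empty intersection. So they are eventually empty, and the same holds for $N\le i$. Hence for each finite set of indices there is a window such that all summands meeting these indices lie strictly inside it. These summands have even length, so $\Theta$ is bijective on them. It follows that $\Theta$ is bijective, and so is $\Theta_W$.
\end{proof}

\subsection{Proof of the theorem}
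\emph{The conditions are sufficient.} For (c) we argue within a tube, as in \cite{Pa}. The local systems with a given simple factor are the modules $W_r=k[T^{\pm1}]/(q^r)$, for a fixed irreducible polynomial $q$. The exact sequences $0\to W_r\to W_{r-1}\oplus W_{r+1}\to W_r\to0$ give triangles of band objects. So each of these objects generates all the others.

Assume (a) or (b). Let $F(Z)$ be the space of morphisms $Z\to Y$ in the Verdier quotient $\Dfd/\thick(\cX)$. Then $F^*$ vanishes on $\cX$. It is enough to show $F^*(Y)=0$, since then $Y$ is zero in the quotient.

Let $w$ be a leaf of $F$. The component $K$ is not a single axis. This is clear in (a), and in (b) it contains infinitely many translates of a line crossing $\ell$. Hence each axis in $K$ is crossed by a line in $K$. By Proposition~\ref{prop:vanishing}, $w$ cuts no line in $K$ and no $G$-translate of such a line. By Lemma~\ref{lem:rungs}(2), it touches no end of an axis in $K$. Thus both endpoints of each line in $K$ lie in one part of $w$.

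Lines which meet lie in the same part. For crossing lines this follows by replacing their endpoints with vertices in disjoint neighbourhoods, since the parts are intervals. So there is a single part $U$ in which all endpoints of lines in $K$ lie.

In case (a), $w$ therefore does not cut $\ell$. In case (b), let $\kappa\in K$ cross $\ell$ and let $g$ generate $G_\ell$. By Lemma~\ref{lem:rungs}(2), $w$ touches neither end of $\ell$. The lines $g^m\kappa$ belong to $K$ and approach both ends, so both ends lie in $U$. In either case Proposition~\ref{prop:vanishing} gives $F^*(Y)=0$.

\smallskip
\emph{The conditions are necessary.} Partition $\cX$ according to the $G$-orbits of components. By Theorem~\ref{thm:hom} the classes are mutually orthogonal. An indecomposable object of $\thick(\cX)$ is therefore generated by one class. So we may assume that all components are translates of one component $K$. Let $G'$ be its stabiliser.

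An element of $G$ which sends some line of $K$ into $K$ belongs to $G'$. Hence each object of $\cX$ is the image under $\pi$ of an object of $\cD_{G'}$ on a line in $K$. Call the set of these lifts $\cX'$. Moreover, any pair of meeting lines in $L$ can be moved into $K$, uniquely up to $G'$. By Theorem~\ref{thm:hom}, $\pi$ includes each morphism complex between objects of $\cX'$ as a direct factor with acyclic complement. Thus $\pi$ is fully faithful on $\thick(\cX')$. This category is Krull--Schmidt by Theorem~\ref{thm:objects}, so its essential image is $\thick(\cX)$. We can therefore write $Y\cong\pi Y'$ with $Y'\in\thick(\cX')$ indecomposable. The conditions do not depend on the lift $\ell$, so we may take $\ell$ to be a line of $Y'$.

Suppose $\ell$ is finite. For a thread $f$ of the covering quiver, send a twisted complex $V$ to the ungraded space $(\bigoplus_{h\in f}V_h)((t))$ with differential $\sum_{m\ge0}d_mt^m$, where $d_m$ collects the components of length $m$ along $f$. This preserves homotopies and cones, so the objects with acyclic image form a thick subcategory. A chord contributes to the homology exactly when one of its endpoints is $\infty$. Hence the image of an indecomposable object is acyclic exactly when its curve does not end at the marked point of $f$. So each endpoint of $\ell$ is a $G'$-translate of an endpoint of a line in $K$. This is (a).

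Suppose $\ell$ is an axis, and let $g$ generate $G_\ell$. As $Y'$ is finite-dimensional, $g^r\in G'$ for some $r>0$. We claim that every $\kappa\in L$ crossing $\ell$ belongs to $K$. This is clear if $\ell\in K$. Otherwise, translating a line of $K$ by powers of $g^r$ gives lines of $K$ near both ends of $\ell$, and so on both sides of $\kappa$. A chain of meeting lines which joins them has a member meeting $\kappa$. This proves the claim. If such a $\kappa$ exists, then both $\kappa$ and $g\kappa$ lie in $K$. So $gK=K$ and (b) holds.

Finally, suppose no line of $L$ crosses $\ell$. Since $Y$ is a non-zero object of $\thick(\cX)$, we have $\Hom^*(X,Y)\ne0$ for some $X\in\cX$. By Theorem~\ref{thm:hom}, $X$ lies on the same closed curve as $Y$, and the two local systems have a non-zero Ext group. This is (c). \qed

\section{Thick subcategories in the surface}\label{sec:thick}

We now restate Theorem~\ref{thm:generation} in terms of subsurfaces. We use standard facts on geodesics and essential subsurfaces; see \cite{FM} for background. Subsurfaces may contain punctures. Their fundamental groups and Euler characteristics are always taken with the punctures removed.

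\begin{definition}
A \emph{piece} is a connected $\pi_1$-injective subsurface $\Sigma\subseteq S$ which is compact once its punctures are filled in. We require that it meets the boundary of $S$ only in small intervals around marked points, and that it contains an arc or has negative Euler characteristic. The \emph{curves of} $\Sigma$ are the arcs and closed curves having a representative in $\Sigma$. Pieces with the same curves are identified. A closed curve of $\Sigma$ is \emph{inner} if it crosses some curve of $\Sigma$.
\end{definition}

Let $\cT(\Sigma)$ consist of the finite sums of objects on arcs of $\Sigma$ and on gradable inner curves of $\Sigma$, with all gradings and local systems. Let $\gamma$ be a gradable simple closed curve and $Z$ a non-empty set of isomorphism classes of simple local systems on it. Let $\cT(\gamma,Z)$ consist of the finite sums of objects on $\gamma$ whose local systems have composition factors in $Z$.

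A \emph{system} is a finite set of pieces $\Sigma_i$ and pairs $(\gamma_j,Z_j)$, with the $\gamma_j$ distinct, such that all $\Sigma_i$ and $\gamma_j$ can be chosen pairwise disjoint. A curve $\gamma_j$ may be parallel to the boundary of a piece.

\begin{theorem}\label{thm:thick}
Sending a system to $\bigoplus_i\cT(\Sigma_i)\oplus\bigoplus_j\cT(\gamma_j,Z_j)$ is a bijection from the systems in $S$ to the thick subcategories of $\Dfd$.
\end{theorem}

Give the interior of $S$ a complete hyperbolic metric, with cusps at the punctures and with the boundary of $S$ as ideal boundary. Represent arcs and closed curves by geodesics. Two lifts then intersect, possibly at a marked point, exactly when the corresponding lines meet. Call a family of curves \emph{connected} if any two members are joined by a finite chain of intersecting members.

\begin{lemma}\label{lem:fill}
Consider a non-empty connected family of curves which is not a single simple closed curve. There is a piece $\Sigma$ whose arcs and inner curves are exactly those satisfying the conditions on $\ell$ in (a) and (b) of Theorem~\ref{thm:generation}. It is obtained from a regular neighbourhood of a finite subfamily by adding discs.
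\end{lemma}

We say that the family \emph{fills} $\Sigma$.

\begin{proof}
Suppose first that the family is finite. Take a regular neighbourhood of its union, and add the complementary discs which contain no puncture and no boundary point of $S$. The result $\Sigma$ is $\pi_1$-injective. The components of its preimage in the universal cover correspond to the components of $L$. For corresponding components $\widetilde\Sigma$ and $K$, the group $\pi_1\Sigma$ is the stabiliser of $K$. The marked points of $\widetilde\Sigma$ are the vertices which are endpoints of lines in $K$. If there are no such vertices, $K$ contains two crossing axes. Then $\pi_1\Sigma$ is not cyclic and $\chi(\Sigma)<0$. So $\Sigma$ is a piece, and its arcs are as stated.

A closed curve as in (b) is inner. Conversely, let $\ell$ be an axis with $G_\ell\subseteq\pi_1\Sigma$ which crosses no line of $K$. Then $K$ lies on one side of $\ell$. The ends of axes of elements of $\pi_1\Sigma$ are limits of endpoints of lines in $K$. So $\ell$ crosses no lift of a curve of $\Sigma$, and it is not inner.

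An infinite family is an increasing union of finite connected families. Choose their components $K_n$ to be increasing. The pieces $\Sigma_n$ are nested up to isotopy and $\pi_1$-injective. Their Euler characteristics are thus non-increasing and at least $\chi(S)$, so the groups $\pi_1\Sigma_n$ are eventually constant. So are their sets of marked points. The lifts of a given marked point which are endpoints of lines in $K_n$ form a single orbit under $\pi_1\Sigma_n$. Hence the $\Sigma_n$ have the same curves for all large $n$, and we take $\Sigma=\Sigma_n$.
\end{proof}

\begin{lemma}\label{lem:realise}
For every piece $\Sigma$, the curves of the objects in $\cT(\Sigma)$ form a connected family which fills $\Sigma$.
\end{lemma}

\begin{proof}
Suppose $\Sigma$ contains an arc. Any two marked points of $\widetilde\Sigma$ are joined by an arc in $\widetilde\Sigma$. An inner axis has such points on both sides, because they accumulate at the ends of all axes of $\pi_1\Sigma$. So the lines of the family which lie in $\widetilde\Sigma$ form one component. It has the same stabiliser and marked points as $\widetilde\Sigma$, which proves the claim.

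Otherwise $\chi(\Sigma)<0$ and $\Sigma$ has no marked points. We must find enough gradable curves. Choose $x\in\pi_1\Sigma$ whose curve crosses every closed curve of $\Sigma$ that is not homotopic to a boundary component of $\Sigma$. Choose a conjugate $y$ of $x$ in $\pi_1\Sigma$ whose axis in $\bT$ is disjoint from that of $x$. Let $[u,v]$ be the shortest path from the axis of $x$ to the axis of $y$. For $m\ge1$ put $c_m=x^myx^{-m}y^{-1}$. One period of the axis of $c_m$ is the reduced path through
\[
v,\quad u,\quad x^mu,\quad x^mv,\quad x^myv,\quad x^myu,\quad x^myx^{-m}u,\quad x^myx^{-m}v,\quad c_mv .
\]
Modulo $G$, each turn between consecutive edges of this cyclic path occurs as often as its reverse. The changes in the grading cancel, so $c_m$ is gradable.

The axis of $c_m$ contains $m$ periods of the axis of $x$. Hence any finitely many closed curves which cross $x$ also cross $c_m$ once $m$ is large. In particular $c_m$ is inner for large $m$, and the gradable inner curves form a connected family with a crossing. This family fills a piece $\Sigma'$, which lies in $\Sigma$ up to isotopy and has $\chi(\Sigma')<0$. No boundary component of $\Sigma'$ is crossed by $c_m$ for large $m$. So each is homotopic to a boundary component of $\Sigma$, and $\Sigma'$ is isotopic to $\Sigma$.
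\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thick}]
Let $\cT$ be thick, and divide the curves of its indecomposable objects into maximal connected families. If a family is a single simple closed curve $\gamma$, then by Theorem~\ref{thm:generation}(c) its objects form some $\cT(\gamma,Z)$. Any other family fills a piece $\Sigma$, and by Theorem~\ref{thm:generation} and Lemma~\ref{lem:fill} its objects form $\cT(\Sigma)$. Different families have disjoint geodesics. So any finitely many of these pieces and curves can be chosen disjoint. Their number is therefore bounded in terms of $S$ and its marked points, and they form a system giving $\cT$.

Conversely, start from a system. By disjointness and Lemma~\ref{lem:realise}, the maximal connected families of its curves are the $\gamma_j$ and one family filling each $\Sigma_i$. By Theorem~\ref{thm:generation} and Lemma~\ref{lem:fill}, its objects generate no further indecomposable object. So the subcategory is thick. The construction of the previous paragraph recovers the system from it.
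\end{proof}

Theorem~\ref{thm:generation} and Lemma~\ref{lem:fill} also show that one self-intersection makes the local system of a band irrelevant for generation.

\begin{corollary}
Let $X$ be a band object on a non-simple closed curve, and let $\Sigma$ be the piece filled by this curve. Then $\thick(X)=\cT(\Sigma)$. In particular, $\thick(X)$ does not depend on the local system of $X$.
\end{corollary}

\begin{example}
For the ungraded algebra $A=k[x,y]/(xy)$, the surface is an annulus with one puncture and no other marked points. There are two pieces: the whole annulus, and the complement of a disc around the puncture. They give, respectively, all objects of $\Dfd$ supported at the origin and the perfect ones among them. There are two simple closed curves, both gradable. Their simple local systems correspond to the remaining closed points of the two coordinate axes.
\end{example}

\appendix
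\section{Twisted complexes and Koszul duality}

The following is the usual Gaussian elimination. It applies to endomorphisms in $\cC$ and to the series in the proof of Lemma~\ref{lem:chords}. We write $\delta_{BC}$ for the component of $\delta$ from $C$ to $B$.

\begin{lemma}\label{lem:gauss}
Let $\delta$ be homogeneous with $\delta^2=0$ and with constant term $\delta_0$. Choose a homogeneous decomposition $V=C\oplus B\oplus N$ such that $\delta_0$ maps $C$ isomorphically onto $B$ and vanishes on $B\oplus N$. Then there is a base change $g$ with constant term $1$ such that
\[
g^{-1}\delta g=\delta_0|_{C\oplus B}\oplus\delta',\qquad
\delta'=\delta_{NN}-\delta_{NC}\delta_{BC}^{-1}\delta_{BN}.
\]
The constant term of $\delta'$ is zero, and each component of $g-1$ starts in $B$ or ends in $C$.
\end{lemma}

\begin{proof}
Let $g$ be $1$ on $C$, $\delta\delta_0^{-1}$ on $B$, and $1-\delta_{BC}^{-1}\delta_{BN}$ on $N$. Then $\delta g=g\delta_0$ on $C\oplus B$. The map $u=\delta g|_N$ has components $u_B=0$ and $u_N=\delta'$. From $\delta u=0$ we get $u_C=-\delta_{BC}^{-1}\delta_{BN}u_N$. Hence $u=g\delta'$.
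\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:koszul}]
A dg module $N$ gives a twisted complex $\iota N$ with spaces $Ne_x$. Its differential has constant term $d_N$, has $d_a(n)=(-1)^{|n|}na$ for each arrow $a$, and has no other components. This defines a dg functor $\iota$ which preserves direct sums.

We claim that for every twisted complex $V$, evaluating the constant term at $e_x$ gives a quasi-isomorphism
\[
\Hom_\cC(\iota(e_xA),V)\to(V_x,d_0).
\]
The source is a product of shifted copies of $V_{t(p)}$. It is indexed by the pairs $(q,p)$, where $q\notin I$ is a path starting at $x$ and $p$ is an antipath starting at $t(q)$. Filter it by the length of $qp$; this filtration is complete. A path of positive length has either no such factorisation or exactly two, of the form $(q'a,p')$ and $(q',ap')$ with $a$ an arrow. In the associated graded complex, these two contribute a cone of $\pm1$ on $(V_{t(p')},d_0)$. So the graded pieces of positive length are acyclic, which proves the claim.

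By the claim, the objects $\iota(e_xA)$ are compact in $H^0\cC$, and $\iota$ is bijective on $\Hom^*(e_xA,N)$ for all $N$. By Lemma~\ref{lem:gauss}, every $V$ is homotopy equivalent to a minimal twisted complex with spaces $H^*(V_x,d_0)$. In particular, the objects $\iota(e_xA)$ generate $H^0\cC$. The usual d\'evissage \cite{Ke} now shows that $\iota$, restricted to semi-free modules, induces an equivalence $\cD(A)\to H^0\cC$.
\end{proof}

\end{document}
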